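\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.25in]{geometry}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\title{Angle operators and complete chaos in dual-unitary circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Dual-unitary gates are biunitaries for vertex model commuting squares. A gate is completely chaotic if its light-cone transfer matrices have no eigenvalues on the unit circle except those forced by dual-unitarity. Generic gates have been expected to have this property since Bertini, Kos and Prosen introduced it. We prove this in every dimension: every interacting dual-unitary gate becomes completely chaotic after multiplication by almost any pair of one-site unitaries. We deduce that operator entanglement diverges in these circuits and that out-of-time-order correlators of all orders decay parallel to the light cone. We also give an explicit completely chaotic gate on two qubits.
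\end{abstract}

\vspace{7mm}

Bertini, Kos and Prosen introduced dual-unitary circuits in \cite{BKP19}. These are quantum spin chains evolving in discrete time under a two-site gate that stays unitary when space and time are exchanged. They are among the few models of many-body chaos in which exact computations are possible, and a survey can be found in \cite{BCP25}. The spreading of a local operator is governed by a sequence of transfer matrices, one for each distance $n$ from the light cone. Dual-unitarity supplies $n+1$ fixed vectors of the $n$th matrix. In \cite{BKP20} a gate is called \emph{completely chaotic} if, for all $n$, these span the eigenvectors with eigenvalues of modulus one. Numerical computations for small $n$ suggest that generic gates are completely chaotic. This has been a standing hypothesis in the computation of operator entanglement \cite{BKP20} and out-of-time-order correlators \cite{CL20}, and its analogue for more replicas underlies the work on free independence in \cite{CK25}. To our knowledge it has not been proved.

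In this paper we approach the problem through commuting squares. A dual-unitary gate is a biunitary, and the relative commutants of the associated subfactor form the $1$-eigenspace of an angle operator (see \cite{Jon99}, \cite{JS97} and \cite{SW94}). Montgomery studied the spectrum of this operator for spin models in \cite{Mon21}. We take from his work the viewpoint of studying the flat elements through this spectrum. We apply it to the family $(w\otimes v)u$, where $u$ is a fixed biunitary and $w,v$ are one-site unitaries. Differentiating along this family, we show that a peripheral eigenvector at one generic point is an eigenvector at every point. We may then let $v$ leave the unitary group and degenerate to a matrix of rank one, which separates the sites and rules out additional eigenvectors. The same gate is used throughout the circuit, and no averaging over gates takes place.

The closest earlier results concern quantum groups and subfactors. Chirvasitu proved that the free unitary quantum group $U_2^+$ is generated by $U_2$ and the dual of a free group \cite{Chi15}. For qubits, where every dual-unitary gate is a controlled gate up to the flip and one-site unitaries, his theorem could replace Section 2. Our argument needs no parametrization of the gates, and none is known in higher dimensions. Bisch and Nicoara showed that real Hadamard matrices of order $8k+4>4$ have Temperley--Lieb standard invariants \cite{BN26}. The standard invariant involves alternating products of a biunitary and its conjugate, while complete chaos involves products that do not alternate. Our irreducibility theorem is modelled on Banica's fusion rules for $U_d^+$ \cite{Ban97} and is a finite dimensional relative of Vaes' generic freeness theorem for bimodules \cite{Vae09}. Degenerating to rank one is familiar from the work of Tits \cite{Tit72}, and our use of partial traces is in the spirit of Wenzl's bound on relative commutants \cite{Wen88}.

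Finally, we show that operator entanglement tends to infinity along every ray inside the light cone, and that local observables become freely independent at a fixed distance from it. Freeness holds in every dimension, although the hypothesis on higher replicas can fail beyond qubits. We do not bound the spectral gaps uniformly in $n$, so the conjectured linear rate of entanglement growth along rays remains open.

\section{Preliminaries}

All Hilbert spaces are finite dimensional, $\tr$ is the normalized trace, and $\norm{x}_2=\tr(x^*x)^{1/2}$. Fix $d\geq2$ and let $V=K=\mathbb C^d$. These carry the right-moving and left-moving lines of the circuit.

\begin{defn}
A unitary $y=\sum e_{ij}\otimes y_{ij}\in B(H)\otimes B(K)$ is a \emph{biunitary} if $\bar y=\sum e_{ij}\otimes y_{ij}^*\in B(\bar H)\otimes B(K)$ is also unitary. It is a \emph{product} if $y=z\otimes k$. Its \emph{slices} are the operators
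$$y(f,e)=(1\otimes f^*)\,y\,(1\otimes e)\in B(H),\qquad e,f\in K.$$
Let $F$ be the flip on $\mathbb C^d\otimes\mathbb C^d$. A gate $U$ is \emph{dual-unitary} if $u=FU\in B(V)\otimes B(K)$ is a biunitary, and \emph{interacting} if $u$ is not a product.
\end{defn}

If $u$ is a biunitary then so are $u^*$, $\bar u$ and $u^\flat=FuF$. Two biunitaries sharing the space $K$ multiply to a biunitary $y_{13}y'_{23}$. A subspace of $H$ \emph{reduces} $y$ if its projection commutes with $y$, and the restriction of $y$ to such a subspace is a biunitary. Writing out matrix entries gives the commuting square identities
\begin{equation}\label{cs}
(\id\otimes\tr)\big(y(1\otimes\xi)y^*\big)=\tr(\xi)1,\qquad
(\tr\otimes\id)\big(y(a\otimes1)y^*\big)=\tr(a)1 .
\end{equation}
Since automorphisms of matrix algebras are inner, $y$ is a product as soon as it normalizes $B(H)\otimes1$ or $1\otimes B(K)$.

\begin{defn}
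For a biunitary $y$ define the \emph{transfer matrix} $T_y\in B(H)$ and the map $\Phi_y$ on $B(H)$ by
$$T_y=(\id\otimes\tr)(y),\qquad \Phi_y(x)=(\id\otimes\tr)\big(y(x\otimes1)y^*\big).$$
An eigenvector is \emph{peripheral} if its eigenvalue has modulus one.
\end{defn}

The map $\Phi_y$ is unital, trace preserving and completely positive. Put $N=y(B(H)\otimes1)y^*$ and $L=B(H)\otimes1$. When $N$ is identified with $B(H)$, the angle operator $E_NE_LE_N$ becomes $\Phi_y^*\Phi_y$. The next lemma identifies its $1$-eigenspace with the flat elements.

\begin{lem}\label{flat}
$T_y$ and $\Phi_y$ are contractions, the latter for $\norm{\cdot}_2$. We have $\norm{\Phi_y(x)}_2=\norm{x}_2$ iff $y(x\otimes1)y^*\in B(H)\otimes1$. For $|\lambda|=1$,
\begin{align*}
\Phi_y(x)=\lambda x&\iff y(x\otimes1)y^*=\lambda x\otimes1,\\
T_yc=\lambda c&\iff y(c\otimes e)=\lambda c\otimes e\ \text{ for all }e\in K.
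\end{align*}
\end{lem}

\begin{proof}
The maps $x\mapsto y(x\otimes1)y^*$ and $c\mapsto\sum_{i,j}c_je_i\otimes y_{ij}$ are isometries into $B(H)\otimes B(K)$ and $H\otimes B(K)$. We obtain $\Phi_y$ and $T_y$ by composing them with the orthogonal projection $\id\otimes\tr$. A projection preserves the norm of a vector only if it fixes that vector.
\end{proof}

\begin{defn}
Let $u\in B(V)\otimes B(K)$ be a biunitary. Put $u^+=u$, $u^-=\bar u$, $V^+=V$ and $V^-=\bar V$. For a word $\omega=\omega_1\cdots\omega_\ell$ in the letters $+,-$ define
$$H_\omega=V^{\omega_1}\otimes\cdots\otimes V^{\omega_\ell},\qquad
u_\omega=u^{\omega_1}_1u^{\omega_2}_2\cdots u^{\omega_\ell}_\ell\in B(H_\omega)\otimes B(K),$$
where the $p$th factor acts on the $p$th leg of $H_\omega$ and on $K$. Write $T_\omega$ for $T_{u_\omega}$ and $\rho$ for the natural representation of $U(d)$ on $H_\omega$.

A \emph{cup} is a map inserting $\sum e_i\otimes\bar e_i$ or $\sum\bar e_i\otimes e_i$ in two adjacent legs. Let $H^0_\omega$ be the orthogonal complement of the ranges of all cups into $H_\omega$. The \emph{noncrossing pairings} in $H_\omega$ are the vectors obtained from $1\in H_\emptyset=\mathbb C$ by successive cups.
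\end{defn}

By biunitarity, cups intertwine the operators $u_\omega$. Hence $H^0_\omega$ reduces $u_\omega$, and $T_\omega$ fixes the noncrossing pairings. The space $H^0_\omega$ is also $\rho$-invariant. Cut $\omega$ between every two equal adjacent letters. The resulting alternating words $\beta_1,\dots,\beta_r$ are the \emph{blocks} of $\omega$, and
$$H^0_\omega=H^0_{\beta_1}\otimes\cdots\otimes H^0_{\beta_r}.$$
We call a nonempty word \emph{admissible} if $d=2$ or if all its blocks have length at most two.

\begin{lem}\label{block}
Let $\beta$ be an admissible alternating word and $H=H^0_\beta$.
\begin{enumerate}[(i)]
\item $\dim H>1$, and the only unital $*$-subalgebras of $B(H)$ invariant under conjugation by $\rho(U(d))$ are $\mathbb C$ and $B(H)$.
\item If $u$ is not a product, neither is the restriction $Y$ of $u_\beta$ to $H$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) As a representation of $SU(d)$, $H$ is $V$, $\bar V$, the adjoint representation, or, for $d=2$, a symmetric power of $V$. So it is irreducible and nontrivial. The group is connected, so it fixes the minimal central projections of an invariant subalgebra, which is therefore a factor. This gives a decomposition $H=H'\otimes H''$ into projective representations, which lift to representations of $SU(d)$. By the Weyl dimension formula, a tensor product of two nontrivial irreducible representations is strictly larger than its highest component. Hence $H'$ or $H''$ is one dimensional.

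(ii) Replacing $u$ by $\bar u$, assume $\beta$ begins with $+$. Let $p$ be the projection onto $H$. For $a\in B(V)$ let $j(a)=pa_1p$, where $a_1$ acts on the first leg. For orthonormal $e,f$ the vector $e\otimes\bar f\otimes e\otimes\cdots$ lies in $H$, and the expectation of $j(a)$ in this vector is $e^*ae$. So $j$ is injective. Moreover
$$Y(j(a)\otimes1)Y^*=(j\otimes\id)\big(u(a\otimes1)u^*\big).$$
If $Y$ is a product it follows that $u$ normalizes $B(V)\otimes1$.
\end{proof}

Let $\sigma_n=+^n-^n$. Identify $H_{\sigma_n}$ with $B(V^{\otimes n})$ by
$$e_{i_1}\otimes\cdots\otimes e_{i_n}\otimes\bar e_{k_n}\otimes\cdots\otimes\bar e_{k_1}\longmapsto e_{i_1k_1}\otimes\cdots\otimes e_{i_nk_n}.$$
Write $u_{\sigma_n}=\sum_\xi S_\xi\otimes\xi$, where $\xi$ runs over an orthonormal basis of $B(K)$, and put $\Phi_n=\Phi_{u_{\sigma_n}}$. Then
\begin{equation}\label{kraus}
u_{+^n}(a\otimes1)u_{+^n}^*=\sum_\xi S_\xi(a)\otimes\xi,\qquad \Phi_n(x)=\sum_\xi S_\xi xS_\xi^* .
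\end{equation}
Up to the order of the legs, $\Phi_n$ is $T_{\sigma_n\sigma_n}$. This is the light-cone transfer matrix of \cite{BKP20} and \cite{CL20}. The space $B(V^{\otimes n})$ is the orthogonal sum of $A_0=\mathbb C1$ and
$$A_j=B(V)^{\otimes(j-1)}\otimes\mathfrak{sl}_d\otimes1^{\otimes(n-j)},\qquad 1\leq j\leq n.$$
Each $A_j$ is the image of $H^0_{\sigma_j}$ under $n-j$ nested cups. Therefore its projection $P_j$ is fixed by $\Phi_n$.

\begin{defn}[\cite{BKP20}]
The gate $Fu$ is \emph{completely chaotic} if, for both $u$ and $u^\flat$ and for every $n\geq1$, all peripheral eigenvectors of $\Phi_n$ lie in the span of $P_0,\dots,P_n$.
\end{defn}

If $u$ is a product then $\Phi_n$ is unitary, so a completely chaotic gate must be interacting.

\section{Computation of the peripheral spectrum}

Fix a biunitary $u$ that is not a product. For $w,v\in U(d)$ put $u(w,v)=(w\otimes v)u$, and write $u_\omega(w,v)$ for the corresponding products. The conjugate of $u(w,v)$ is $(\bar w\otimes1)\bar u(1\otimes v^*)$, so
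\begin{equation}\label{gauge}
u_\omega(w,v)=(\rho(w)\otimes1)\,u_\omega(1,v).
\end{equation}
The one-site map $M_w=\Phi_{u(w,v)}=\operatorname{Ad}w\circ\Phi_u$ does not depend on $v$. We will often use that the zero set of a nonzero real analytic function on a connected manifold is closed and has measure zero.

\begin{lem}\label{mixing}
For almost every $w$ we have $M_w^k(a)\to0$ as $k\to\infty$, for all traceless $a\in B(V)$.
\end{lem}

\begin{proof}
Let $M$ be the restriction of $M_w$ to the traceless matrices. It is a contraction, so it has a peripheral eigenvector iff $\det(1-M\otimes\bar M)=0$. This determinant is real analytic in $w$, so it suffices to find one $w$ without such an eigenvector.

The set $\mathcal A=\{a: u(a\otimes1)u^*\in B(V)\otimes1\}$ is a proper unital $*$-subalgebra of $B(V)$. On $\mathcal A$ the map $\Phi_u$ is a trace preserving $*$-homomorphism, so it equals $\operatorname{Ad}w_0^*$ for some unitary $w_0$. Choose a nonscalar self-adjoint $b$ commuting with $\mathcal A$. In almost every orthonormal basis all off-diagonal entries of $b$ are nonzero. In such a basis the only diagonal matrices in $\mathcal A$ are scalars.

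Let $t$ be a diagonal unitary whose ratios $t_i/t_j$, $i\neq j$, are distinct and different from $1$, and put $w=tw_0$. A peripheral eigenvector $a$ of $M_w$ lies in $\mathcal A$ by Lemma \ref{flat}, so it is an eigenvector of $\operatorname{Ad}t$. Thus $a$ is diagonal or a multiple of some $e_{ij}$ with $i\ne j$. The second case would give $e_{ii}\in\mathcal A$. Hence $a$ is scalar.
\end{proof}

\begin{defn}
For a word $\omega$ and a root of unity $\lambda$ let
$$\mathcal E_{\omega,\lambda}(w,v)=\{x\in B(H_\omega): u_\omega(w,v)(x\otimes1)u_\omega(w,v)^*=\lambda x\otimes1\}.$$
We call $(w,v)$ \emph{generic} if $w$ satisfies Lemma \ref{mixing} and, for all $\omega$ and $\lambda$, the dimension of $\mathcal E_{\omega,\lambda}$ takes its minimum value at $(w,v)$.
\end{defn}

Each $\mathcal E_{\omega,\lambda}$ is the kernel of a linear map depending real analytically on $(w,v)$. Its dimension is minimal on an open set of full measure, over which it is a smooth vector bundle. There are countably many pairs $(\omega,\lambda)$, so almost every $(w,v)$ is generic.

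\begin{prop}\label{rigid}
Let $(w,v)$ be generic and $x\in\mathcal E_{\omega,\lambda}(w,v)$. Then $x$ commutes with $\rho(U(d))$, and $x\in\mathcal E_{\omega,\lambda}(w',v')$ for all $w',v'$.
\end{prop}

\begin{proof}
Take a smooth curve in the open set where $\dim\mathcal E_{\omega,\lambda}$ is minimal, and a smooth section $x(t)$ along it. Write $y=u_\omega(w(t),v(t))$, $\Phi=\Phi_y$ and $D=\dot yy^*$. Differentiating $y(x\otimes1)y^*=\lambda x\otimes1$ gives
\begin{equation}\label{deriv}
\lambda\dot x\otimes1-y(\dot x\otimes1)y^*=\lambda[D,x\otimes1].
\end{equation}
Let $y_p$ be the product of the first $p$ factors of $y$, with $y_0=1$.

First let $v$ vary with $w$ fixed, and put $\xi=\dot vv^*$. Then $D$ is a sum of terms $\pm y_p(1\otimes\xi)y_p^*$, so $(\id\otimes\tr)(D)$ is a scalar by \eqref{cs}. Applying $\id\otimes\tr$ to \eqref{deriv} gives $\Phi(\dot x)=\lambda\dot x$. By Lemma \ref{flat} the derivative of every section is again a section, so the subspace $\mathcal E_{\omega,\lambda}$ is constant along the curve. Thus $x\in\mathcal E_{\omega,\lambda}(w,v')$ for all $v'$ near $v$, and by analyticity for all $v'$.

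Now let $w$ vary. For $\zeta\in\mathfrak{su}(d)$, the operator $d\rho(\zeta)$ is the sum over the legs of $\zeta$ on each leg $V$ and $\bar\zeta$ on each leg $\bar V$. We claim that at $(w,v)$
\begin{equation}\label{onesite}
\Phi(d\rho(\zeta))=d\rho(M_w\zeta).
\end{equation}
Consider the term on leg $p$. It commutes with the factors of $y$ after the $p$th. By \eqref{cs}, conjugation by $y_{p-1}$ has no effect once $\id\otimes\tr$ is applied. Only the $p$th factor remains. It gives $M_w\zeta$ on a leg $V$, and $\overline{M_w\zeta}$ on a leg $\bar V$ because $\Phi_{\bar z}(\bar\zeta)=\overline{\Phi_z(\zeta)}$ for any biunitary $z$. This proves \eqref{onesite}.

Put $\delta(\zeta)=[d\rho(\zeta),x]$. From \eqref{onesite} and $y(x\otimes1)y^*=\lambda x\otimes 1$ we get $\Phi(\delta(\zeta))=\lambda\delta(M_w\zeta)$. Fix $\zeta$ and take the curve $(e^{t\eta}w,v)$ with $\eta=\zeta-M_w\zeta$, together with a section through $x$. At $t=0$ the right side of \eqref{deriv} is $\lambda\delta(\eta)\otimes1$, so
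$$(\lambda-\Phi)\dot x=\lambda\delta(\zeta)-\lambda\delta(M_w\zeta)=(\lambda-\Phi)\delta(\zeta).$$
By Lemma \ref{flat}, $\dot x-\delta(\zeta)\in\mathcal E_{\omega,\lambda}(w,v)$. We may therefore replace $\dot x$ by $\delta(\zeta)$ in \eqref{deriv}, which gives
$$y(\delta(\zeta)\otimes1)y^*=\lambda\,\delta(M_w\zeta)\otimes1.$$
Hence $\norm{\delta(\zeta)}_2=\norm{\delta(M_w\zeta)}_2$ for every $\zeta\in\mathfrak{su}(d)$. Iterating and using Lemma \ref{mixing} yields $\delta=0$. So $x$ commutes with $\rho(SU(d))$, and hence with $\rho(U(d))$. The last assertion now follows from \eqref{gauge}.
\end{proof}

It remains to find the operators that satisfy these equations for all $v$ at once.

\begin{prop}\label{irreducible}
Let $\omega$ be admissible and $|\lambda|=1$. Suppose $x\in B(H^0_\omega)$ commutes with $\rho(U(d))$ and
\begin{equation}\label{allv}
u_\omega(1,v)(x\otimes1)u_\omega(1,v)^*=\lambda x\otimes1\quad\text{for all }v\in U(d).
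\end{equation}
Then $x$ is a scalar.
\end{prop}

\begin{proof}
We use induction on the number $r$ of blocks. Write $H^0_\omega=Z\otimes H$, where $H=H^0_{\beta_r}$ and $Z=H^0_{\omega'}$ for $\omega'=\beta_1\cdots\beta_{r-1}$. If $r=1$ then $Z=\mathbb C$. Let $\mathcal C$ be the commutant of $\{x,x^*\}$. We will find a nonzero projection $P\in B(Z)$ with $P\otimes B(H)\subset\mathcal C$, and then take partial traces.

\medskip
\emph{Step 1: degeneration.} Let $Y_i$ be the restriction of $u_{\beta_i}$ to $H^0_{\beta_i}$. None of these is a product, by Lemma \ref{block}. The factors $v$ and $v^*$ cancel inside each block. So up to unitaries of $K$ on the left and right, the restriction of $u_\omega(1,v)$ to $H^0_\omega$ is
$$Y(v)=Y_1(1\otimes v^{\epsilon_1})Y_2(1\otimes v^{\epsilon_2})\cdots(1\otimes v^{\epsilon_{r-1}})Y_r,$$
where $\epsilon_i=\pm1$ is the letter repeated at the $i$th cut. Consider the linear space
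$$\mathcal S=\{S\in B(H^0_\omega): Sx=\lambda xS,\ x^*S=\lambda Sx^*\}.$$
It satisfies $\mathcal S^*\mathcal S\subset\mathcal C$. By \eqref{allv}, $Y(v)\in\mathcal S\otimes B(K)$ for unitary $v$. Since $Y(v)$ is holomorphic on $GL_d(\mathbb C)$, the same holds for all invertible $v$.

For unitaries $g,h$ put $v_t=g\operatorname{diag}(t,1,\dots,1,t^{-1})h^*$. As $t\to\infty$ we have $t^{-1}v_t^{\epsilon_i}\to a_ib_i^*$, where
$$(a_i,b_i)=(ge_1,he_1)\ \text{ if }\epsilon_i=1,\qquad (a_i,b_i)=(he_d,ge_d)\ \text{ if }\epsilon_i=-1.$$
Taking slices of $\lim t^{1-r}Y(v_t)$ shows that for all $e,f\in K$
\begin{equation}\label{product}
R\otimes Y_r(b,e)\in\mathcal S,\qquad R=Y_1(f,a_1)\otimes\bigotimes_{i=2}^{r-1}Y_i(b_{i-1},a_i),\quad b=b_{r-1}.
\end{equation}
If $r=1$, the first assertion of \eqref{product} holds with $R=1$ and any unit vector $b$.

We claim that the parameters can be chosen so that $R\neq0$ and
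\begin{equation}\label{nonscalar}
Y_r^*(1\otimes bb^*)Y_r\notin1\otimes B(K).
\end{equation}
As $(g,h)$ varies, $(b_{i-1},a_i)$ runs over all pairs of unit vectors or over all orthonormal pairs. If $Y_i(b_{i-1},a_i)$ vanished identically, every vector of $K$ would be an eigenvector of every entry of $Y_i$. Then $Y_i$ would be a product. If \eqref{nonscalar} failed for all $b$, then $Y_r$ would normalize $1\otimes B(K)$ and would be a product. Each of these finitely many requirements therefore holds outside a proper real analytic subset, and they can be met together. Finally, $Y_1(f,a_1)\neq0$ for some $f$ since $Y_1$ is unitary. This proves the claim.

\medskip
\emph{Step 2: the last block.} Let $P$ be the support projection of $R^*R$. By \eqref{product},
$$R^*R\otimes Y_r(b,e)^*Y_r(b,e')\in\mathcal C\qquad(e,e'\in K).$$
The second tensor factors are the slices of the operator in \eqref{nonscalar}. Summing over $e=e'$ in an orthonormal basis and using \eqref{cs} for $Y_r^*$ gives $R^*R\otimes1\in\mathcal C$. By functional calculus,
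$$\mathcal B=\{a\in B(H):P\otimes a\in\mathcal C\}$$
is a unital $*$-algebra containing all these slices. By \eqref{nonscalar}, $\mathcal B\neq\mathbb C$.

For $k\in U(d)$ write $P_k$ and $a_k$ for the conjugates of $P$ and $a\in\mathcal B$ by $\rho(k)$. Since $\rho(k)\in\mathcal C$, we have $PP_kP\otimes a_k\in\mathcal C$ and $PP_kP\otimes1\in\mathcal C$. For $k$ near $1$ the operator $PP_kP$ is invertible on $PZ$, so $a_k\in\mathcal B$. A neighbourhood of $1$ generates $U(d)$, so $\mathcal B$ is invariant. Lemma \ref{block} gives $\mathcal B=B(H)$.

\medskip
\emph{Step 3: partial traces.} Let $E=\id\otimes\tr\colon B(Z\otimes H)\to B(Z)$. Write the restriction of $u_\omega(1,v)$ as $y'y''$, where $y'$ and $y''$ are the biunitaries belonging to $\omega'$ and $\beta_r$. Then \eqref{allv} reads
$$y''(x\otimes1)y''^*=\lambda\,y'^*(x\otimes1)y'.$$
Take the trace over $H$ and apply \eqref{cs} to $y''$. We find that $E(x)$ satisfies \eqref{allv} for $\omega'$. It also commutes with $\rho(U(d))$. By induction, or trivially if $r=1$, it is a scalar $\mu$, and $\mu=\lambda\mu$. Replacing $x$ by $x-\mu$ preserves the hypotheses and $\mathcal C$, so assume $E(x)=0$.

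Since $x$ commutes with $P\otimes B(H)$, we have $x(P\otimes1)=x_0\otimes1$ for some $x_0$, and $x_0=E(x)P=0$. Hence $E(x^*x)P=0$. But $x^*x$ satisfies the hypotheses with $\lambda=1$, so the previous paragraph shows that $E(x^*x)$ is the scalar $\norm{x}_2^2$. As $P\neq0$, we conclude that $x=0$.
\end{proof}

\begin{thm}\label{main}
Let $d\geq2$, let $u$ be a biunitary that is not a product, and let $(w,v)$ be generic. The transfer matrices of $(w\otimes v)u$ have the following properties.
\begin{enumerate}[(i)]
\item For every admissible word $\omega$, the spectral radius of $T_\omega$ on $H^0_\omega$ is less than one.
\item For every $n$, the peripheral eigenvectors of $\Phi_n$ lie in the span of $P_0,\dots,P_n$.
\item If $d=2$, then for every word $\omega$ the peripheral eigenvectors of $T_\omega$ lie in the span of the noncrossing pairings.
\end{enumerate}
In particular, if $U$ is any interacting dual-unitary gate, then $(v\otimes w)U$ is completely chaotic for Haar almost all $v,w\in U(d)$.
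\end{thm}

\begin{proof}
Extend operators on $H^0_\omega$ by zero to $H_\omega$. Propositions \ref{rigid} and \ref{irreducible} then give
\begin{equation}\label{scalars}
\mathcal E_{\omega,\lambda}(w,v)\cap B(H^0_\omega)\subset\mathbb C1_{H^0_\omega}
\end{equation}
for every admissible $\omega$ and every root of unity $\lambda$.

(i) By Lemma \ref{flat}, the projection onto a peripheral eigenvector belongs to $\mathcal E_{\omega,1}(w,v)$. Since $\dim H^0_\omega>1$, \eqref{scalars} shows that there is no such eigenvector in $H^0_\omega$.

(ii) Suppose $\Phi_n(x)=\lambda x$ with $|\lambda|=1$, and let $z=P_ixP_j$ be nonzero. By Lemma \ref{flat}, conjugation by $u_{\sigma_n}(w,v)$ multiplies $z\otimes1$ by $\lambda$, and so it fixes $z^*z\otimes 1$ and $zz^*\otimes 1$. The words $\sigma_1,\dots,\sigma_n$ are admissible and $A_0$ is one dimensional. So by \eqref{scalars}, $z^*z$ and $zz^*$ are multiples of $P_j$ and $P_i$. The spaces $A_0,\dots,A_n$ have distinct dimensions, so $i=j$ and $z$ is invertible on $A_j$. Its spectrum is invariant under multiplication by $\lambda$, so $\lambda$ is a root of unity. Applying \eqref{scalars} again gives $z\in\mathbb CP_j$.

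(iii) We use induction on the length of $\omega$, the empty word being trivial. By (i), a peripheral eigenvector $c$ is orthogonal to $H^0_\omega$. So it lies in the range of the sum of all cups $\bigoplus_iH_{\omega^{(i)}}\to H_\omega$, where the words $\omega^{(i)}$ are shorter. This map and its adjoint intertwine the transfer matrices. The preimage of $c$ orthogonal to the kernel is therefore a sum of peripheral eigenvectors, and the inductive hypothesis applies to them.

For the last assertion note that $(v\otimes w)Fu=F(w\otimes v)u$ and $((w\otimes v)u)^\flat=(v\otimes w)u^\flat$, and apply (ii) to both $u$ and $u^\flat$.
\end{proof}

By Fubini's theorem, complete chaos holds almost surely for any probability measure on the interacting dual-unitary gates that is invariant under multiplication by one-site unitaries.

\section{Applications}

In the next two propositions $u$ is any biunitary satisfying conclusions (i) and (ii) of Theorem \ref{main}. Let $n$ right-moving lines cross $m$ left-moving lines. The resulting unitary on $V^{\otimes n}\otimes K^{\otimes m}$ is
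$$W_{n,m}=(u_{1,m}\cdots u_{n,m})\cdots(u_{1,1}\cdots u_{n,1})=(u_{1,m}\cdots u_{1,1})\cdots(u_{n,m}\cdots u_{n,1}),$$
where $u_{i,s}$ acts on the $i$th copy of $V$ and the $s$th copy of $K$. For $a\in B(V)$ put
$$a(n,m)=W_{n,m}\,(1^{\otimes(n-1)}\otimes a\otimes1^{\otimes m})\,W_{n,m}^* .$$
In a brickwork circuit, this rectangle is the intersection of the forward light cone of $a$ with the backward light cone of a cut or of a second observable. The other gates do not affect the quantities below (see \cite{BKP20} and \cite{CL20}). The numbers $n$ and $m$ are light-cone coordinates, and both tend to infinity along any ray inside the light cone.

Suppose $\norm{a}_2=1$ and regard $a(n,m)$ as a unit vector in $B(V^{\otimes n})\otimes B(K^{\otimes m})$. Its \emph{operator entanglement} $S_\alpha(n,m)$ is the R\'enyi entropy of order $\alpha\in(0,\infty]$ of either reduced density matrix, $\alpha=1$ being the von Neumann entropy.

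\begin{prop}
If $\tr(a)=0$ and $\norm a_2=1$, then for every $n\geq 1$ and every $\alpha$
$$\lim_{m\to\infty}S_\alpha(n,m)=\log\big((d^2-1)d^{2n-2}\big).$$
Furthermore, $S_\alpha(n,m)\to\infty$ as $\min(n,m)\to\infty$.
\end{prop}

\begin{proof}
For $m=0$ the reduced density matrix on $B(V^{\otimes n})$ is a rank one projection under $P_n$. By \eqref{kraus}, increasing $m$ by one applies $\Phi_n$ to it. By (ii), the powers of the contraction $\Phi_n$ converge to the orthogonal projection onto the span of the $P_j$. So the density matrix converges to $P_n/\dim A_n$, which gives the limit.

By the second expression for $W_{n,m}$, increasing $n$ by one acts on the other reduced density matrix by the map $\Phi_m$ of $u^\flat$, with the legs in reverse order. A unital trace preserving positive map acts on eigenvalues by a doubly stochastic matrix, so it does not decrease R\'enyi entropies. Thus $S_\alpha(n,m)\geq S_\alpha(n_0,m)$ for $n\geq n_0$. Letting $m$ and then $n_0$ tend to infinity proves the second claim.
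\end{proof}

\begin{prop}\label{free}
Fix $n\geq2$ and $k\geq 1$. Let $a_1,\dots,a_k,b_1,\dots,b_k\in B(V)$ be traceless, and let the $b_i$ act on the first copy of $V$. Then
$$\tr\big(a_1(n,m)\,b_1\,a_2(n,m)\,b_2\cdots a_k(n,m)\,b_k\big)\longrightarrow0$$
exponentially fast as $m\to\infty$. Hence the two copies of $B(V)$ are asymptotically free.
\end{prop}

\begin{proof}
Let $\omega=(\sigma_n)^k$, so that $H_\omega=B(V^{\otimes n})^{\otimes k}$. Put
$$c=\bigotimes_{i=1}^k(1^{\otimes(n-1)}\otimes a_i),\qquad \varphi(x_1\otimes\cdots\otimes x_k)=\tr(x_1b_1\cdots x_kb_k).$$
Expand each $a_i(n,m)$ by applying \eqref{kraus} $m$ times. Tracing out one copy of $K$ gives
$$\sum\tr(\xi_1\cdots\xi_k)\,S_{\xi_1}\otimes\cdots\otimes S_{\xi_k}=T_\omega,$$
so the moment equals $\varphi(T_\omega^mc)$.

Let $Q$ project onto the complement of the $k$ cups at the subwords $+-$, and let $Q'$ project onto the complement of the $k-1$ cups at the subwords $-+$. Both commute with $T_\omega$. Since the $a_i$ and $b_i$ are traceless, $Qc=c$ and $\varphi Q'=\varphi$. Since $n\geq2$, these cups occupy disjoint legs, $\omega$ is admissible, and $Q'Q$ is the projection onto $H^0_\omega$. The moment is $\varphi(T_\omega^mQ'Qc)$, which decays exponentially by (i).

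An alternating centered product that begins and ends in the same algebra reduces to shorter ones by traciality. So asymptotic freeness follows.
\end{proof}

\begin{exmp}
Let $X$ and $Z$ be the Pauli matrices and
$$u=5^{-3/2}\,\big((1+2iX)\otimes(1+2iX)\big)\,(1+2i\,Z\otimes Z).$$
Then $u$ satisfies all three conclusions of Theorem \ref{main}, and the gate $Fu$ is completely chaotic.
\end{exmp}

\begin{proof}
Put $A=(1+2iX)/\sqrt5$ and $B=(1+2iZ)/\sqrt5$. Their images in $SO(3)$ are rotations by $\arccos(-3/5)$ about perpendicular axes, and these freely generate a free group \cite{LPS86}. So do the images of the noncommuting elements $g_1=AB$ and $g_2=AB^{-1}$. We have
$$u=(A\otimes1)(e_{11}\otimes g_1+e_{22}\otimes g_2),$$
so $u$ is a biunitary and is not a product.

Let $c=\sum_Ic_Ie_I$ be a peripheral eigenvector of $T_\omega$ with eigenvalue $\lambda$, and put $g_I=g_{i_1}^{\omega_1}\cdots g_{i_\ell}^{\omega_\ell}$. Lemma \ref{flat} gives
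$$c_Ig_I=\lambda\,(\rho(A)^*c)_I\,1.$$
If $c_I\neq0$ then $g_I$ is scalar, so it is a freely trivial word in $g_1,g_2$. It follows that $\rho(A)c=\lambda c$ and that the diagonal unitaries fix $c$. The stabilizer of the line $\mathbb Cc$ is a closed subgroup containing the diagonal torus and its conjugate by $A$, so it is $U(2)$. It acts on this line by a character trivial on the torus, so it fixes $c$.

Since $(w\otimes v)u=(wA\otimes1)\sum_ie_{ii}\otimes vg_i$, the vector $c$ is now fixed by the transfer matrix of $(w\otimes v)u$ for all $w,v$. Choosing $(w,v)$ generic shows that $c$ lies in the span of the noncrossing pairings. This is (iii). It implies (i), and it implies (ii) because $\sigma_n\sigma_n$ has exactly $n+1$ noncrossing pairings. Finally, $u^\flat=u$.
\end{proof}

\begin{exmp}
Let $d\geq3$, let $(h_{ij})$ be a $d\times d$ complex Hadamard matrix, and let $u=\sum h_{ij}\,e_{ii}\otimes e_{jj}$. For almost all $(w,v)$ the gate $F(w\otimes v)u$ is completely chaotic and satisfies Proposition \ref{free}. However, conclusion (iii) of Theorem \ref{main} fails for every $(w,v)$.
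\end{exmp}

\begin{proof}
The diagonal unitary $u$ is a biunitary, and it is not a product because $(h_{ij})$ has rank greater than one. So Theorem \ref{main} applies. Put $h_j=\sum_ih_{ij}e_{ii}$. Then
$$u_{+-}(w,v)=\sum_j\rho(wh_j)\otimes ve_{jj}v^* .$$
Hence $T_{(+-)^3}$ fixes every $U(d)$-invariant vector. These form a space of dimension six, while there are only five noncrossing pairings.
\end{proof}

In this example the operators $u_{ij}u_{kl}^*$ commute with one another, so alternating words see only a classical group. We expect this to be the only obstruction to extending (iii) to higher dimensions, but we have no proof.

\begin{conj}
If the operators $u_{ij}u_{kl}^*$ do not all commute, then conclusion (iii) of Theorem \ref{main} holds for generic $(w,v)$ in every dimension $d$.
\end{conj}

\end{document}
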